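\documentclass[reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\renewcommand\Pr{{\mathbb P}}
\newcommand\E{{\mathbb E}}
\newcommand\M{{\mathbb M}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cL{\mathcal{L}}
\newcommand\cP{\mathcal{P}}
\newcommand\vd{{\bf d}}
\newcommand\vb{{\bf b}}
\newcommand\ve{{\bf e}}
\newcommand\vv{{\bf v}}
\newcommand\vw{{\bf w}}
\newcommand\ii{\mathrm{i}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\ind[1]{1_{\{#1\}}}
\newcommand\dK{d_{\mathrm K}}

\begin{document}
\title{A Berry--Esseen theorem for the giant component\\ with arbitrary degrees}
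\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Riordan proved that the order and nullity of the giant component of the
weakly supercritical configuration model are asymptotically jointly normal
when the degrees are bounded. We prove a quantitative theorem, with an
absolute constant, for every supercritical degree sequence having a vertex
of degree $1$, and for every vertex-weighted size of the giant component.
The error is at most a constant times the sum of a Lindeberg term and
$\La^{-1/2}$, where $\La$ is an explicit measure of the distance from
degeneracy. For the nullity the error always has exact order
$\min\{1,\La^{-1/2}\}$. In Riordan's setting, and more generally with a bounded third
moment, the joint error has exact order $(\eps^3n)^{-1/2}$, where $1+\eps$ is
the branching factor. The proof uses an exact count and a
three-dimensional saddle-point integral.
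\end{abstract}

\section{Introduction and results}\label{sec_intro}

Molloy and Reed~\cite{MR} found the asymptotic size of the giant component
in the configuration model of Bollob\'as~\cite{BB}. Its fluctuations near the
phase transition were determined by Riordan~\cite[Theorem 1.1]{R}. Suppose that
the degrees are bounded, that a positive proportion of them are not $0$ or $2$,
and that the branching factor is $1+\eps$ with $\eps\to0$ and
$\eps^3n\to\infty$. He showed that the order and the nullity of the giant
component are then asymptotically jointly normal, as Pittel and
Wormald~\cite{PW} had shown for $G(n,p)$. His argument, which extends that
of~\cite{BR}, follows an exploration process and gives no rate of convergence.

Later work went in two directions. For a branching factor bounded away
from~$1$, Ball and Neal~\cite{BN} found the asymptotic variance of the order,
Barbour and R\"ollin~\cite{BaRo} proved asymptotic normality under a third
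moment condition and some further assumptions, and Janson~\cite{Jnormal}
weakened these assumptions and treated simple graphs. Near the transition,
van der Hofstad, Janson and Luczak~\cite{HJL} proved a law of large numbers
for unbounded degrees, and asked for central limit theorems for the order and
the nullity. None of these results bounds the error in the normal
approximation for the giant component.

Here we prove one inequality that covers both regimes, with no condition on
the moments of the degrees, on the maximum degree, or on the number of
vertices of degree~$2$.

\medskip
Let $\vd=(d_1,\ldots,d_n)$ be positive integers with sum $2m$; isolated
vertices may be discarded. Give vertex $i$ a set of $d_i$ \emph{stubs}, and let
$G$ be the multigraph formed by pairing the stubs uniformly at random. Let
$\cC_1$ be a component of $G$ with the most vertices, with order $L_1$ and
nullity $N_1=e(\cC_1)-L_1+1$. The branching factor is
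$\la=\sum d_i(d_i-1)/(2m)$. We assume only that
\begin{equation}\label{assump}
 \la>1\quad\text{and}\quad d_i=1\text{ for some }i.
\end{equation}
This says exactly that the concave function $H(u)=2mu-\sum d_iu^{d_i-1}$ has
a unique zero $z$ in $(0,1)$; this $z$ is the usual extinction probability. Set
\[
 p=1-z,\qquad q_i=z^{d_i},\qquad h=z^2H'(z)=\sum d_i(2-d_i)q_i>0,\qquad
 \La=p^2h.
\]
The parameter $\La$ takes over the role of $\eps^3n$. As in~\cite{R}, let
$\rho n=\sum(1-q_i)$ and $\rho^*n=m(1-z^2)-\rho n$.

Given real \emph{weights} $\vw=(w_1,\ldots,w_n)$, not all zero, we study
\[
 W=\sum_{i\in\cC_1}w_i,\qquad\text{centred at}\qquad \overline W=\sum_i w_i(1-q_i).
\]
The weights $1$ and $d_i/2-1$ give $L_1$ and $N_1-1$, centred at $\rho n$ and
$\rho^*n$. Write
\begin{gather*}
 P=\sum w_id_iq_i,\qquad R=\sum w_id_iq_i^2,\qquad h_2=4mz^4-\sum d_i^2q_i^2,\\
 V(\vw)=\sum w_i^2q_i(1-q_i),\qquad
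 \cL(\vw)=\sum\min\{w_i^2,|w_i|^3\}\,q_i(1-q_i),
\end{gather*}
and define
\begin{equation}\label{sigma}
 \sigma^2=\sigma^2(\vw)=V(\vw)+\frac{(h+h_2)P^2}{h^2}-\frac{2PR}{h}.
\end{equation}
Finally, split the weights as
\[
 w_i=w_i^\circ+\nu(d_i-2),\qquad \nu=-P/h,
\]
so that $\sum w_i^\circ d_iq_i=0$. Let $\dK(\vw)$ be the Kolmogorov distance
between the law of $(W-\overline W)/\sigma$ and the standard normal law.
Unless stated otherwise, $c$, $C$ and the constants implicit in $O(\cdot)$ and
$\asymp$ are positive and absolute.

\begin{theorem}\label{th1}
For every degree sequence satisfying \eqref{assump} and every $\vw\ne0$, we have
$\sigma^2\asymp V(\vw^\circ)+\nu^2\La$ and
\[
 \dK(\vw)\le C\bigl(\La^{-1/2}+\cL(\vw^\circ/\sigma)\bigr).
\]
\end{theorem}

The second term has the form of the classical error bound for sums of
independent variables; see~\cite[Ch.~V]{Petrov}. It cannot be omitted, since $W$
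takes only two values if a single weight is non-zero. The next result shows that
the first term is sharp for every degree sequence.

Let $\Delta$ be the supremum of $\dK(\vw)$ over the non-trivial linear
combinations $W$ of $L_1$ and $N_1-1$. Thus $\Delta\to0$ implies joint
asymptotic normality. Put $\eps_*=h/(2mz^2)$ and $e_i=d_i-2+\eps_*$.

\begin{theorem}\label{th2}
Assume \eqref{assump}. For $W=N_1-1$ we have $\sigma^2\asymp\La$ and
$\dK(\vw)\asymp\min\{1,\La^{-1/2}\}$. Moreover,
\[
 c\min\{1,\La^{-1/2}\}\le\Delta
 \le C\Bigl(\La^{-1/2}+\cL\bigl(\ve/\sqrt{V(\ve)}\bigr)\Bigr)
 \le C'\La^{-1/2}\Bigl(1+\frac{h}{V(\ve)}\Bigr)^{3/2}.
\]
\end{theorem}

\subsection{Applications and limitations}

Near the phase transition, Theorem~\ref{th2} gives the following. Here the
constants may depend on those in the hypotheses.

\begin{corollary}\label{cor}
Let $n\to\infty$, suppose that $\eps=\la-1>0$ tends to $0$, and that at least $c_0n$
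of the degrees differ from $2$, where $c_0>0$ is fixed.
\begin{enumerate}
\item[\rm(i)] We have $\La\ge c\eps^3n\,(n^{-1}\sum d_i^3)^{-2}$.
\item[\rm(ii)] If $\sum d_i^3=O(n)$ and $\eps^3n\ge1$, then $\Delta\asymp(\eps^3n)^{-1/2}$.
\item[\rm(iii)] If $|\{i:d_i\ge j\}|\asymp nj^{-\gamma}$ for $1\le j\le\max d_i$, with
$\gamma>1$ fixed, then $\Delta\asymp\min\{1,\La^{-1/2}\}$.
\end{enumerate}
\end{corollary}

Part (ii) contains the joint central limit theorem of~\cite{R}, and gives its
exact rate all the way down to the scaling window. By (i), $\La\to\infty$
throughout the barely supercritical regime of~\cite{HJL}. So the nullity is
always asymptotically normal there, and the order is so whenever the Lindeberg
term tends to~$0$. Part (iii) allows an infinite third moment.

All our results concern the multigraph, as does the main theorem of~\cite{R}.
We do not prove a rate for the graph conditioned to be simple, and we do not
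revisit the bound on the second largest component given there. Also,
$\sigma^2$ is the variance of the approximating normal law; we make no claim
about the moments of $W$ itself.

In Section~\ref{sec_count} we count the components with a given core, kernel and
mantle. This `inside-out' approach is that of Pittel and Wormald~\cite{PW}; see
also~\cite{DKLP}. The idea of recording a type for each vertex and comparing with
independent types appears in work of Coja-Oghlan, Cooley, Kang and
Skubch~\cite{CCKS} on the $k$-core. The count leads to an integral with a saddle
point that is non-degenerate uniformly in $\vd$. We study the integrand near this
point in Section~\ref{sec_near}, and away from it in Section~\ref{sec_far}. For
general degrees the integrand need not decay along the natural contour, and the
main step is an inequality showing that it does decay along a deformed one. We
evaluate the integral in Section~\ref{sec_char}, and deduce the theorems in
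Section~\ref{sec_proofs}.

\section{Cores and signatures}\label{sec_count}

For a vertex of degree $d$ we write $x=pd$ and $q=z^d$, and we often omit the
index $i$ in sums over vertices. Let $n_1$ be the number of vertices of
degree~$1$. The definitions give
\begin{equation}\label{basic}
 \sum dq=2mz^2,\qquad \sum d^2q=4mz^2-h,\qquad h\le 2mz^2,
\end{equation}
and the first of these can be written as
\begin{equation}\label{leaves}
 n_1p/z=\sum_{d\ge3}d(1-z^{d-2})\le\sum_{d\ge3}d\min\{1,x\}.
\end{equation}
Let the $B_i$ be independent binomial variables with parameters $d_i$ and $p$. From
\eqref{basic},
\begin{equation}\label{means}
 2\bar k:=\sum\E(B;B\ge3)=\La/z^2,\qquad \bar r:=\sum\E(d-B;B\ge2)=\La/(pz).
\end{equation}
Set $\ell_1=zp^3$, $\ell_2=0$, and $\ell_d=z^2\min\{x,x^3\}$ for $d\ge3$. Since
$\E(B;B\ge3)\asymp\min\{x,x^3\}$ for $d\ge3$, \eqref{leaves} and \eqref{means} give
\begin{equation}\label{ell}
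 \sum\ell_d\asymp\sum_{d\ge3}\ell_d\asymp\La.
\end{equation}
Also, using $z^{d-2}\le e^{2-x}$,
\begin{equation}\label{ell2}
 x^jq=O(\ell_d)\ \ (d\ne2,\ 3\le j\le6),\qquad
 qe^{3x/4}=O(\ell_d)\ \ (d\ge3,\ x\ge1).
\end{equation}

Consider a component containing a cycle. Its \emph{core} is its maximal subgraph
of minimum degree at least $2$, and its other vertices form the \emph{mantle}.
Its \emph{signature} is the vector $\vb=(b_i)$ in which $b_i$ is the degree in the
core for a core vertex, $b_i=1$ in the mantle, and $b_i=0$ outside the component.
For any integer vector $\vb$ with $0\le b_i\le d_i$, let
\begin{gather*}
 a=\sum_{b\ge2}b,\qquad 2k=\sum_{b\ge3}b,\qquad r=\sum_{b\ge2}(d-b),\\
 t=\sum_{b=1}1,\qquad t'=\sum_{b\ge1}(d-b),\qquad \omega=\sum_{b=0}d.
\end{gather*}
Thus $a+t+t'+\omega=2m$. Call $\vb$ \emph{balanced} if $t=t'$ and $a$ is even;
every signature is balanced. Let $\cE_\vb$ be the event that $G$ has a component
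with signature $\vb$.

\begin{lemma}\label{count}
If $\vb$ is balanced and $k,r\ge1$, then
\[
 \Pr(\cE_\vb)=\bigl(1+O(1/k)\bigr)\frac{r\sqrt k}{\sqrt\pi}\,
 \frac{\Gamma(a/2)\Gamma(t)\Gamma((\omega+1)/2)}{2^t\,\Gamma(m+1/2)}
 \prod_i\binom{d_i}{b_i}.
\]
Given $\cE_\vb$, the rest of $G$ is the configuration multigraph on $\{i:b_i=0\}$.
\end{lemma}

\begin{proof}
Choose $b_i$ stubs at each vertex: the core stubs if $b_i\ge2$, and the stub pointing
towards the core if $b_i=1$. Pair the $2k$ chosen stubs at vertices with $b_i\ge3$
to form a connected \emph{kernel}, in $\pi_0(2k-1)!!$ ways, say. Insert the
$j=a/2-k$ vertices with $b_i=2$ into its edges one at a time, in
$2^j(k+j-1)!/(k-1)!$ ways.

Next, the $t$ chosen mantle stubs must be matched, without creating a cycle, to
the $t$ unchosen stubs of the component, of which $r$ are at core vertices. There are
$r(t-1)!$ ways to do so. Indeed, when $r\ge 1$ some mantle vertex is a leaf, and matching it first
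gives the inductive step $r(r-1)(t-2)!+(t-r)r(t-2)!=r(t-1)!$.

Finally, pair the outside stubs in $(\omega-1)!!$ ways, and divide by $(2m-1)!!$.
As $(2k-1)!!=2^k\Gamma(k+\frac12)/\sqrt\pi$, this gives the formula with
$\pi_0\Gamma(k+\frac12)/\Gamma(k)$ in place of $(1+O(1/k))\sqrt k$.

It remains to check that $\pi_0=1-O(1/k)$; this is a standard calculation
(cf.~\cite{Luczak}). A disconnected kernel has a set of vertices of total degree
$2j$, with $2\le j\le k/2$, whose stubs are paired among themselves. For a given set this has probability
$\binom kj/\binom{2k}{2j}\le1/\binom kj$. For $j=2$ there are at most $k$ sets. For
$j\ge3$ we choose at most $2j/3$ of at most $2k/3$ vertices, so there are at most
$e^{2kS/3}$ sets, where $S$ is the binary entropy of $j/k$ with natural logarithms. Since
$\binom kj\ge e^{kS}/\sqrt{8j}$ and $e^{-kS}\le(j/k)^j$,
\[
 1-\pi_0\le O(1/k)+\sum_{3\le j\le k/2}\sqrt{8j}\,(j/k)^{j/3}=O(1/k).\qedhere
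\]
\end{proof}

Introduce variables $s_1,s_2,s_3$, and put
\[
 \alpha=pe^{s_1},\qquad u=ze^{ps_2-pzs_3},\qquad \tau=pe^{s_1+zs_2+pzs_3},\qquad
 f_2=\alpha^2+2\tau u+z^2.
\]
Neither $\tau u=pze^{s_1+s_2}$ nor $f_2$ depends on $s_3$. Dirichlet's integral gives
\begin{equation}\label{dirichlet}
 \frac{\Gamma(a/2)\Gamma(t)\Gamma((\omega+1)/2)}{2^t\,\Gamma(m+1/2)}
 =2\iint_{\R^2}\frac{\alpha^a(\tau u)^tz^{\omega+1}}{f_2^{m+1/2}}\dd s_1\dd s_2 .
\end{equation}
Let $\eta>0$ be a small absolute constant, chosen in Section~\ref{sec_char}, and let
$\chi(s_1)=1-s_1^2/\eta^2$. Define a positive measure on all balanced vectors by
\begin{equation}\label{Mdef}
 \M(\vb)=\frac{2\bar r\sqrt{\bar k}}{\sqrt\pi}\prod_i\binom{d_i}{b_i}
 \iint_{[-\eta,\eta]^2}\chi(s_1)\frac{\alpha^a(\tau u)^tz^{\omega+1}}{f_2^{m+1/2}}\dd s_1\dd s_2,
\end{equation}
and let $\Q$ be $\M$ normalized to be a probability measure. We shall see that $\M$
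has mass close to $1$, and so that $\Q$ is close to the law of the signature of $\cC_1$.

\section{Near the saddle point}\label{sec_near}

By a \emph{statistic} we mean a function
\[
 X(\vb)=\sum_i\Bigl(w_i\ind{b_i\ge1}+\La^{-1/2}g_{d_i}(b_i)\Bigr),
\]
where, for some real $A_1,A_2,A_3$,
\[
 g_d(b)=A_1z^2(b/2-1)^++A_2z^2b\ind{b\ge3}+A_3pz(d-b)\ind{b\ge2}.
\]
Note that $g_1=g_2=0$. We call $X$ \emph{admissible} if $|A_1|,|A_2|,|A_3|$, $V(\vw)$ and
$p|P|/\sqrt\La$ are at most a fixed constant. Constants below may depend on this
bound, which is absolute in every application. Write
\[
 \overline X=\E X(B_1,\ldots,B_n),\qquad \beta(\vw)=\sum|w|^3q(1-q),\qquad
 \delta=\La^{-1/2}+\beta(\vw).
\]

Let $f_{d,0}=z^d$, $f_{d,1}=d\tau u^{d-1}$, and $f_{d,b}=\binom db\alpha^bu^{d-b}$ for
$b\ge2$. For $s=(s_1,\ldots,s_4)$ put
\[
 f_d=\sum_bf_{d,b}e^{s_4g_d(b)},\qquad \pi_d=1-q/f_d,\qquad
 \Psi(s)=\sum_i\log f_{d_i}-m\log f_2.
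\]
This agrees with the earlier definition of $f_2$, and $f_d=1$ at $s=0$. We shall integrate
\[
 F_+=f_2^{-m}\sum_\vb e^{\ii\xi X(\vb)}\prod_if_{d_i,b_i},
\]
where $\xi$ is real and the sum is over all $\vb$, balanced or not. This sum
factorizes over the vertices. Near $s=0$, taking $s_4=\ii\xi/\sqrt\La$,
\begin{equation}\label{Fprod}
 F_+=e^{\Psi(s)}\prod_i\bigl(1+(e^{\ii\xi w_i}-1)\pi_{d_i}(s)\bigr).
\end{equation}
We use the coordinates $y_3=s_3$, $y_2=s_2-zs_3$ and $y_1=s_1-py_2$; this change of
variables has determinant~$1$.

\begin{lemma}\label{analytic}
Suppose that the $A_j$ are $O(1)$. On a complex ball $|s|\le c$, the functions $\log f_d$ and
$\Psi$ are analytic, and
\begin{equation}\label{fbounds}
 \log f_d=O(|s|x),\qquad \log f_d=\tfrac d2\log f_2+O(x^2),\qquad \Psi=O(\La).
\end{equation}
When $s_4=0$, the Taylor series of $\Psi$ and $\pi_d$ begin
\begin{align}
 \Psi&=\La(y_1y_3-y_2^2/2)+p^2h_2y_3^2/2+\cdots,\label{Psi2}\\
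 \pi_d&=1-q+xq(y_1+y_2+qy_3)+\cdots.\label{pi1}
\end{align}
\end{lemma}

\begin{proof}
First let $s_4=0$. Put $Z=\alpha+u=1+O(p|s|)$, and
\[
 U=u/Z,\qquad \zeta=(z-u)/Z,\qquad \zeta'=(z-u+\tau-\alpha)/Z.
\]
Up to errors $O(pz|s|^2)$ we have $U=z-pzy_1$, $\zeta=-pzy_2$ and $\zeta'=pzy_3$. The
binomial theorem gives
\begin{equation}\label{fhat}
 f_d/Z^d=1+(U+\zeta)^d-U^d+d(\zeta'-\zeta)U^{d-1}=1+O\bigl(|s|xqe^{C|s|x}\bigr).
\end{equation}
As $q\le e^{-x}$, this proves analyticity and the first bound. To second order,
$f_d/Z^d=1+\zeta'dU^{d-1}+\binom d2\zeta^2z^{d-2}$, and hence
\[
 \Psi=-\zeta'H(U)-\tfrac12\zeta^2H'(z)+\tfrac12\zeta'^2h_2/z^2+\cdots.
\]
This is \eqref{Psi2}. Similarly, \eqref{pi1} follows from $1-\pi_d=(U+\zeta)^dZ^d/f_d$.

Write $\Psi=\sum\psi(d_i)$, where $\psi(d)=\log(f_d/Z^d)-\frac d2\log(f_2/Z^2)$. If
$p\ge1/2$, then \eqref{fhat} gives $\psi(d)=O(\ell_d)$, so $\Psi=O(\La)$ by \eqref{ell}.

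If $p\le1/2$, then \eqref{fhat} extends $\psi$ to a bounded analytic function of
complex $d$ on $|d|\le2/p$, with $\psi(0)=\psi(2)=0$. By Cauchy's estimates,
$\psi(d)=Ad(d-2)+O(x^3)$ for $1\le d\le1/p$, where $A=O(p^2)$. In this range
$d(d-2)=d(1-z^{d-2})/p+O(pd^3)$. Thus
\[
 \psi(d)=(A/p)\,d(1-z^{d-2})+O(\ell_d).
\]
This also holds for $x\ge1$: for $d=2$ it is exact, and otherwise all terms are $O(x)$.
The main terms sum to zero by \eqref{basic}, so again $\Psi=O(\La)$. We have also
obtained the second bound in \eqref{fbounds}, which follows from the first when $x\ge1/2$.

It remains to show that, for $d\ge3$, restoring $s_4$ multiplies $f_d$ by
$e^{O(|s|\ell_d)}$. If $x\le1$, then $z\ge2/3$, and $|f_{d,b}|\le(Cx)^b/b!$ shows that $f_d$
changes by $O(|s|x^3)$. If $x\ge1$, note that $g_d(b)$ is affine in $b$ for $b\ge3$. Hence
\begin{equation}\label{binom}
 f_d=e^{-A_1z^2s_4}\bigl(\alpha e^{(A_1/2+A_2)z^2s_4}+ue^{A_3pzs_4}\bigr)^d+E_d,
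\end{equation}
where $E_d$ corrects the terms with $b\le2$. Comparing these three terms,
$E_d=O(|s|x^2z^{d-1}e^{C|s|x})=O(|s|z^2e^{-x/2})$. The bracket is $Z(1+O(pz^2|s|))$, so
$f_d=Z^de^{O(|s|z^2x)}$, with or without $s_4$.
\end{proof}

\begin{lemma}\label{pilem}
If $X$ is admissible, then on a complex ball $|s|\le c$ we have
\begin{gather}
 E(s):=\sum w\bigl(\pi_d-(1-q)\bigr)=O(\sqrt\La),\label{Ebd}\\
 \sum w^2\bigl|\pi_d(1-\pi_d)-q(1-q)\bigr|=O(|s|\delta\sqrt\La).\label{Vbd}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{fbounds}, $\pi_d=O(1-q)$ and $1-\pi_d=O(qe^{x/4})$. We claim that
\[
 \pi_d-(1-q)=\tfrac12(1-1/f_2)\,dq+O\bigl(\sqrt{q(1-q)\ell_d}\,\bigr).
\]
For $d=2$ this is exact. For other $d$ the error is $O(qx^2)$ when $x\le1$, by
\eqref{fbounds}, and $O(qe^{x/4})$ when $x>1$, which suffices by \eqref{ell2}. Since
$1-1/f_2=O(p)$, the Cauchy--Schwarz inequality gives
$E=O(p|P|+\sqrt{V(\vw)\La})$, proving \eqref{Ebd}.

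By Cauchy's estimates, on a smaller ball the sum in \eqref{Vbd} is at most
$C|s|\sum w^2q(1-q)e^{x/4}$. In this last sum, the terms with $x\le2$ contribute $O(1)$. By
H\"older's inequality and \eqref{ell2}, the others contribute
$O(\beta^{2/3}\La^{1/3})$. Finally, $1+\beta^{2/3}\La^{1/3}\le2\delta\sqrt\La$.
\end{proof}

As a function of $(s_1,s_2,s_3,\xi)$, the Taylor series of $\log F_+$ begins
$\ii\xi\overline X+\cP$, where $\cP$ is a quadratic form. If $\Psi_2$ is the quadratic
part of $\Psi$, then
\begin{equation}\label{Pdef}
 \cP=\Psi_2(s)+\ii\xi\,\nabla E(0)\cdot s-\xi^2V(\vw)/2,\qquad s_4=\ii\xi/\sqrt\La.
\end{equation}
In the variables $\sqrt\La s_j$, $1\le j\le3$, its Hessian has determinant $1$, by
\eqref{Psi2}. So $\cP$ has a unique critical point in these variables, and we write its
critical value as $-\sigma_X^2\xi^2/2$, with $\sigma_X^2$ real. If $X$ is admissible, then
$\cP$ has bounded coefficients in $\sqrt\La s_j$ and $\xi$, so $\sigma_X^2=O(1)$.

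If all $A_j$ vanish, then by \eqref{pi1} the middle term in \eqref{Pdef} is
$\ii\xi p(Py_1+Py_2+Ry_3)$. The critical point has $y_2=-y_3=\ii\xi pP/\La$, and
substituting gives $\sigma_X^2=\sigma^2(\vw)$.

\begin{lemma}\label{rep}
Suppose that $V(\vw^\circ)+\nu^2\La=O(1)$. There is an admissible statistic $X$, with
weights $\tilde\vw$, that equals $\sum w_i\ind{b_i\ge1}$ for balanced $\vb$, and satisfies
$\overline X=\overline W$, $\sigma_X^2=\sigma^2(\vw)$ and
$\cL(\tilde\vw)=O(\cL(\vw^\circ)+\La^{-1/2})$.
\end{lemma}

\begin{proof}
If $p>1/2$, take $\tilde\vw=\vw$ and all $A_j=0$. The required bounds follow from $P=-\nu h$ and
$\sum|d-2|^3q=O(\La)$.

If $p\le1/2$, take $\tilde\vw=\vw^\circ$, $A_1=2\nu\sqrt\La/z^2$ and $A_2=A_3=0$. For every $\vb$,
\[
 \sum w_i\ind{b_i\ge1}-X(\vb)=\nu(t'-t).
\]
The right side has mean zero when $\vb=(B_i)$, by \eqref{basic}. Adding it to $X$ changes
$F_+$ only by translating $s_3$ by a multiple of $\xi$, which does not change the
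critical value of $\cP$.
\end{proof}

\begin{lemma}\label{var}
For all $\vw$, we have $\sigma^2(\vw)\asymp V(\vw^\circ)+\nu^2\La$.
\end{lemma}

\begin{proof}
Let $U_i$ have density $d_iu^{d_i-1}$ on $[0,1]$, and let
\[
 Y_i=(d_i-2)(1-z^2/U_i^2)^+,\qquad I=\int_z^1H(u)u^{-4}\dd u.
\]
We use the following identity, suggested by the continuous-time exploration of Janson
and Luczak~\cite{JL}:
\begin{equation}\label{squares}
 \sigma^2(\vw)=\sum\Var\bigl(w_i^\circ\ind{U_i>z}+\nu Y_i\bigr)+4\nu^2z^4I.
\end{equation}
To verify it, write the variable in brackets as $w\ind{U>z}-\nu z^2Y'$, where
$Y'=(d-2)U^{-2}\ind{U>z}$. Since $\E Y'=d(1-z^{d-2})$,
\[
 \sum w\Cov(\ind{U>z},Y')=P-R/z^2.
\]
Since $(d-2)^2-4=d(d-4)$,
\[
 \sum\E Y'^2+4I=\sum d^2(1-z^{d-4})+4m(z^{-2}-1).
\]
By \eqref{basic}, it follows that $z^4(\sum\Var Y'+4I)=h+h_2-2z^2h$. Now $\nu=-P/h$
gives \eqref{squares}.

Apply Lemma~\ref{rep} to the weights $(d_i-2)/\sqrt\La$. As $\sigma_X^2=O(1)$,
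\eqref{squares} gives $\sum\Var Y_i+4z^4I=O(\La)$. On the other hand,
\[
 \int_z^1H(u)\dd u=\rho^*n=\sum\E(B/2-1)^+\ge\La/(6z^2).
\]
By concavity, $H(u)\ge z\rho^*n/(4p)$ on $[z+pz/4,z+pz/2]$, so $z^4I\ge c\La$. Thus
\eqref{squares} yields $\sigma^2\ge c\nu^2\La$ and
$V(\vw^\circ)/2-C\nu^2\La\le\sigma^2\le2V(\vw^\circ)+C\nu^2\La$, and the result follows.
\end{proof}

\section{Away from the saddle point}\label{sec_far}

To impose the parity condition we need a signed version of $F_+$. Let $z_0$ be a
small absolute constant, fixed in the next proof. Define $F_-$ like $F_+$, but with the
term for $\vb$ multiplied by $(-1)^\omega$ if $z<z_0$, and by $(-1)^a$ if $z\ge z_0$.
These two signs agree when $t=t'$.

\begin{lemma}\label{far}
Let $X$ be admissible. Suppose that $s^0=(s_1,s_2,s_3,0)$, $\gamma$, $\vartheta$ and $\xi$ are
real, with $|s^0|,|\gamma|\le c$, $|\xi|\le c\sqrt\La$, $|\vartheta|\le\pi$ and
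$\gamma\vartheta\ge0$. At the point $(s_1+\ii\gamma,\,s_2,\,s_3+\ii\vartheta/(pz))$ we have
\[
 \log|F_\pm|\le\Psi(s^0)-c\La\frac{\gamma\vartheta}{pz}+C\gamma^2\La+C|\xi|\sqrt\La.
\]
For $F_-$ and $|\vartheta|\le1$, a further $c\La$ may be subtracted from the right side.
\end{lemma}

\begin{proof}
By conjugation we may assume that $\gamma,\vartheta\ge0$. If $\alpha_0,u_0,\tau_0$ are the
values at $s^0$, then
\[
 \alpha=\alpha_0e^{\ii\gamma},\qquad u=u_0e^{-\ii\vartheta},\qquad
 \tau=\tau_0e^{\ii(\gamma+\vartheta)}.
\]
Let $J_i$ be the modulus of the factor of $F_\pm$ belonging to vertex $i$, divided by the
modulus of the corresponding factor of $F_+$ with $\vartheta=\xi=0$. The function $\Psi$ is
$O(\La)$, and is real at real points, so Taylor's theorem gives
\[
 \log|F_\pm|\le\Psi(s^0)+C\gamma^2\La+\sum\log J_i .
\]
We bound the last sum, noting that $\xi^2\le|\xi|\sqrt\La$.

\medskip\noindent\emph{Case 1: $z<z_0$.}
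Here $n_1z\asymp\sum_{d\ge3}dz^2\asymp\La$, by \eqref{leaves} and \eqref{ell}. The
Cauchy--Schwarz inequality and \eqref{ell2} give
\begin{equation}\label{CS}
 \sum_{d\ne2}|w|qe^{x/4}=O(\sqrt\La).
\end{equation}

For $d=1$ the factor is $\pm z+\tau_0e^{\ii(\gamma+\vartheta+\xi w)}$, so
$\log J\le Cz\gamma^2$. For $F_-$ with $\vartheta\le1$ we have the stronger bound
$\log J\le Cz\gamma^2-cz+Cz|\xi w|$.

For $d=2$ we have $J=|1+(e^{-\ii\xi w}-1)z^2/f_2|$, so
\[
 \log J\le\xi wz^2\operatorname{Im}(1/f_2)+C\xi^2w^2z^2.
\]
These terms sum to $O(|\xi|\sqrt\La)$, since $\sum_{d=2}wz^2=O(\sqrt\La)$ by
\eqref{CS} and the bound on~$P$.

Let $d\ge3$, and note that $|\alpha+u|\ge9/10$. For $F_+$ with $\xi=0$ the factor is
$(\alpha+u)^d(1+D)$, where
\[
 D=\bigl(z^d-u^d+d(\tau-\alpha)u^{d-1}\bigr)/(\alpha+u)^d.
\]
Both $D$ and its first two derivatives in $(\gamma,\vartheta)$ are $O(z^2)$, and
$\log|1+D|$ is an even function of the pair $(\gamma,\vartheta)$. So increasing the second
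variable from $0$ to $\vartheta$ changes $\log|1+D|$ by
$O(z^2(\gamma\vartheta+\vartheta^2))$. It decreases $\log|\alpha+u|$ by at least
$cz(\cos\gamma-\cos(\gamma+\vartheta))$, and
$\cos\gamma-\cos(\gamma+\vartheta)\ge c(\gamma\vartheta+\vartheta^2)$. Hence, for $z_0$ small,
\[
 \log J\le-cdz(\gamma\vartheta+\vartheta^2).
\]
Now restore $\xi$. In \eqref{binom}, the arguments of $\alpha$ and $u$ move by
$O(z|s_4|)$, and $E_d$ changes by $O(d^2(Cz)^{d-1}|s_4|)$. The weight $w$ has the effect of
rotating the term $z^d$ through the angle $-\xi w$. So $\log J$ changes by
$O(dz^2|\xi|/\sqrt\La+|\xi w|qe^{x/4})$, which sums to $O(|\xi|\sqrt\La)$.

Passing to $F_-$ changes each $\log J$ with $d\ge3$ by $O(z^3)$, in total by $O(z\La)$. For
$z_0$ small this is absorbed by half of the gain $cn_1z$ from the leaves if $\vartheta\le1$, and by
the gain $c\La\vartheta^2/z$ if $\vartheta>1$. Summing proves the lemma in this case, and
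we now fix $z_0$.

\medskip\noindent\emph{Case 2: $z\ge z_0$.}
For a vertex of degree $d$, let $B$ now take the value $b$ with probability
$P_b=f_{d,b}(s^0)/f_d(s^0)$. Then
\[
 J=|\E e^{\ii(\gamma B+\varphi_B)}|\big/|\E e^{\ii\gamma B}|,
\]
where $\varphi_0=0$, $\varphi_1=\xi w-(d-2)\vartheta$, and
$\varphi_b=\xi w-(d-b)\vartheta+\xi g_d(b)/\sqrt\La$ for $b\ge2$. For $F_-$ we add
$\pi b$ to $\varphi_b$ when $b\ge2$. Let $K\ge2$ be a large constant.

Suppose that $x>K$. By \eqref{fbounds} and Taylor's theorem,
$|\E e^{\ii\gamma B}|\ge e^{-C\gamma^2x}$, so $\log J\le C\gamma^2\ell_d$. For $F_-$ with
$\vartheta\le1$, sum the terms with $b\ge3$ as in \eqref{binom}. The two summands in the
bracket have moduli $\alpha_0$ and $u_0$, and the angle between them is obtuse. Thus the
numerator of $J$ is at most $2e^{-cx}+Ce^{-x/4}$. For $K$ large, this gives
$\log J\le C\gamma^2\ell_d-c\ell_d$.

Suppose that $x\le K$. Then $P_b\le(Cx)^b/b!$ for all $b$, and $P_b\asymp x^b$ for
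$b\le\min\{d,3\}$. With $B'$ an independent copy of $B$, put $\Theta=\gamma(B-B')$ and
$\Phi=\varphi_B-\varphi_{B'}$. Then
\[
 \log J\le\frac{J^2-1}{2}=\frac{\E\bigl(\cos(\Theta+\Phi)-\cos\Theta\bigr)}{2|\E e^{\ii\gamma B}|^2}.
\]
When $B+B'\le2$, use the identity
\[
 \cos(\Theta+\Phi)-\cos\Theta=-(1-\cos\Phi)\cos\Theta-\sin\Theta\sin\Phi.
\]
When $B+B'\ge3$ and $d\ge3$, bound the same expression by $\Theta^2-(1-\cos\Phi)/2$; the terms
$\Theta^2$ contribute $O(\gamma^2x^3)$. Modulo $2\pi$, we have
$\varphi_2-\varphi_1=O(x|\xi|/\sqrt\La)$, and $\varphi_2=\varphi_1$ if $d=2$. In particular,
for $d=2$ the pairs with $B+B'\ge3$ contribute nothing. We obtain
\begin{multline}\label{low}
 \log J\le-cx(1-\cos\varphi_1)-c\ind{d\ge3}x^3\bigl(1-\cos(\varphi_3-\varphi_2)\bigr)\\
 -\mu_d\sin\varphi_1+C\bigl(\gamma^2+|\xi|/\sqrt\La\bigr)\ell_d,
\end{multline}
where the second term comes from the pairs $\{0,2\}$ and $\{0,3\}$, and
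\[
 \mu_d=\frac{P_0(P_1\sin\gamma+P_2\sin2\gamma)}{|\E e^{\ii\gamma B}|^2}
 =d\tau_0\sin\gamma+O(\gamma x^2).
\]

Let $\mu=\mu_2/(2z^2)\asymp\gamma p$. Then $\mu_d-\mu dq$ is $O(\gamma x^2)$, and vanishes
for $d=2$. For any fixed $c'>0$ we have
$\gamma x^2|\sin\varphi_1|\le c'x(1-\cos\varphi_1)+O(\gamma^2x^3)$. So we may replace $\mu_d$
by $\mu dq$ in \eqref{low}, after adjusting the constants. Next,
\[
 -\sin\varphi_1\le(d-2)\vartheta-\xi w+C(1-\cos\varphi_1)+C\xi^2w^2.
\]
Indeed, if $\varphi_1\le3\pi/2$ then $\varphi_1-\sin\varphi_1\le C(1-\cos\varphi_1)$, while if
$\varphi_1>3\pi/2$ then $\xi w>\pi/2$, because $(d-2)\vartheta\ge-\pi$. As $\gamma$ is small, the
term $C\mu dq(1-\cos\varphi_1)$ is absorbed by the first term of \eqref{low}. The remaining
terms are handled by the three bounds
\begin{gather*}
 \sum_{x\le K}d(d-2)q\le-h,\qquad \mu\sum_{x\le K}dqw^2=O(1),\\
 \mu\Bigl|\sum_{x\le K}wdq\Bigr|\le Cp|P|+C\sum_{x>K}|w|xq=O(\sqrt\La).
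\end{gather*}
Since $\mu h\asymp\gamma\La/p$, the stated inequality follows.

Finally, for $F_-$ with $\vartheta\le1$ we have
$\varphi_3-\varphi_2=\pi+\vartheta+O(|\xi|/\sqrt\La)$. So the second term in \eqref{low} is at
most $-c\ell_d$ for $d\ge3$. Together with the gain for $x>K$, this gives the extra $c\La$, by
\eqref{ell}.
\end{proof}

\section{The characteristic function}\label{sec_char}

From now on we assume that $\La$ exceeds a large absolute constant.

\begin{lemma}\label{char}
The total mass of $\M$ is $1+O(\La^{-1/2})$. If $X$ is admissible and $|\xi|\le c_1/\delta$,
where $c_1$ is a small constant, then
\[
 \E_\Q e^{\ii\xi(X-\overline X)}
 =e^{-\sigma_X^2\xi^2/2}\Bigl(1+O\bigl(\delta(|\xi|+|\xi|^3)e^{\xi^2/4}\bigr)\Bigr)+O(e^{-c\La}).
\]
\end{lemma}

\begin{proof}
We choose small constants $\kappa$, $\kappa'$, $\eta$ and $c_1$, in this order. By
\eqref{fbounds} and \eqref{Psi2}, when $s_4=0$,
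\[
 \Psi/\La=s_1s_3-s_2^2/2+O(|s_2s_3|+|s_3|^2+|s|^3).
\]
So we may fix $\kappa\in(0,1/2)$ such that, for all small real $\theta$ and $s_2$,
\begin{equation}\label{concave}
 \Psi(\theta,s_2,-\kappa\theta,0)\le-c\La(\theta^2+s_2^2).
\end{equation}

Put $s_3=-\kappa s_1+\ii v$. The average of $u^{t'-t}$ over $|v|\le\pi/(pz)$ is $\ind{t=t'}$.
Hence, from \eqref{means} and \eqref{Mdef},
\begin{equation}\label{integral}
 \sum_\vb\M(\vb)e^{\ii\xi X(\vb)}
 =\Bigl(\frac\La{2\pi}\Bigr)^{3/2}\sum_\pm\iiint\chi(s_1)f_2^{-1/2}F_\pm\dd s_1\dd s_2\dd v,
\end{equation}
where the range is $|s_1|,|s_2|\le\eta$ and $|v|\le\pi/(pz)$.

\medskip\noindent\emph{Deforming the contour.}
Let $\bar v$ be the point of $[-\eta,\eta]$ nearest to $v$, and let
$\varrho(\theta)=\min\{1,2-2|\theta|/\eta\}$. For fixed $s_2$ and $v$, use Cauchy's theorem to
move the path of $s_1$ to
\[
 s_1=\theta+\ii\gamma,\qquad \gamma=\kappa'\varrho(\theta)\bar v,\qquad -\eta\le\theta\le\eta.
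\]
Lemma~\ref{far} applies with $s^0=(\theta,s_2,-\kappa\theta,0)$ and
$\vartheta=pz(v-\kappa\gamma)$. Here $\gamma\vartheta/(pz)\ge\gamma v/2\ge\gamma^2/(2\kappa')$.
So for $\kappa'$ small, \eqref{concave} gives
\begin{equation}\label{decay}
 \log|F_\pm|\le-c\La\bigl(\theta^2+s_2^2+\varrho(\theta)v\bar v\bigr)+C|\xi|\sqrt\La.
\end{equation}
Outside the cube $|\theta|,|s_2|,|v|\le\eta/2$, the bracket is at least $\eta^2/4$. Also
$\chi(s_1)=O(\varrho(\theta))$, and $\int_\R\varrho e^{-c\varrho v\bar v}\dd v=O(1)$ uniformly in
$0<\varrho\le1$. Since $|\xi|\le c_1\sqrt\La$, the region outside the cube contributes
$O(e^{-c\La})$ to \eqref{integral}. So does $F_-$ inside the cube, by the last part of
Lemma~\ref{far}.

\medskip\noindent\emph{Expanding inside the cube.}
On the cube, $(s_1,s_2,s_3)$ is a linear function of $(\theta,s_2,v)$ with determinant $\ii$,
and $\mathrm{d}s_1\dd s_2\dd v=\mathrm{d}\theta\dd s_2\dd v$. Put $\vv=\sqrt\La(\theta,s_2,v)$, and regard
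$\cP$ as a form $\cP(\vv,\xi)$. It has bounded coefficients, and the Hessian of $-\cP$ in
$\vv$ has determinant~$1$. Applying \eqref{decay} with $\xi=0$ near the origin gives
$\operatorname{Re}\cP(\vv,0)\le-c|\vv|^2$ for real $\vv$. Therefore
\begin{equation}\label{gauss}
 \int_{\R^3}e^{\cP(\vv,0)}\dd\vv=\pm(2\pi)^{3/2}.
\end{equation}

For real $y$ and bounded complex $\varpi$ we have
\begin{gather*}
 1+(e^{\ii y}-1)\varpi=\exp\bigl(\ii y\varpi-y^2\varpi(1-\varpi)/2\bigr)(1+\epsilon),\\
 |\epsilon|\le\exp\bigl(C\min\{y^2,|y|^3\}|\varpi(1-\varpi)|\bigr)-1.
\end{gather*}
Indeed, by the symmetry $(y,\varpi)\mapsto(-y,1-\varpi)$ we may assume that $|1-\varpi|\ge1/2$.
For small $y$, expand the logarithm; for other $y$, use $|e^{\ii y}-1|\le2$. Apply this to
each factor in \eqref{Fprod}, and use Lemmas~\ref{analytic} and~\ref{pilem}. For complex $\vv$
within $O(|\xi|)$ of the rescaled cube, we find that
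\[
 \chi f_2^{-1/2}F_+=e^{\ii\xi\overline X}e^{\cP(\vv,\xi)+T(\vv,\xi)}(1+\epsilon),\qquad
 |\epsilon|\le e^{C\delta\xi^2(|\xi|+|\vv|)}-1.
\]
Here $T$ is the sum of $\log(\chi f_2^{-1/2})$ and the terms of degree at least three in
$\Psi+\ii\xi E$. By Cauchy's estimates,
\[
 T(0,0)=0,\qquad \nabla T=O\bigl(\La^{-1/2}(1+|\vv|^2+\xi^2)\bigr).
\]

Take first $\xi=0$. On the rescaled cube, both $e^{\cP}$ and $e^{\cP+T}$ are
$O(e^{-c|\vv|^2})$, the latter by \eqref{decay}. Their difference is thus
$O(|T|e^{-c|\vv|^2})$. So by \eqref{integral} and \eqref{gauss}, the mass of $\M$ is
$\pm1+O(\La^{-1/2})$. The sign is $+$, as $\M$ is a positive measure.

For general $\xi$, let $\vv^*=O(|\xi|)$ be the critical point of $\cP(\cdot,\xi)$, so that
\[
 \cP(\vv+\vv^*,\xi)=\cP(\vv,0)-\sigma_X^2\xi^2/2.
\]
Translate the cube by $\vv^*$, one coordinate at a time. On the faces that this creates, the
integrand has modulus at most $\exp(-c\La+C|\xi|\sqrt\La+C\delta\xi^2\sqrt\La)$, so these contribute
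$O(e^{-c\La})$. For real $\vv$, the integrand at $\vv+\vv^*$ is
\[
 e^{\ii\xi\overline X-\sigma_X^2\xi^2/2}\,e^{\cP(\vv,0)+T(\vv,0)}(1+\epsilon'),\qquad
 |\epsilon'|\le e^{C\delta|\xi|(1+|\vv|^2+\xi^2)}-1.
\]
Since $\delta|\xi|\le c_1$, for $c_1$ small the term $\epsilon'$ contributes a relative error
$O(\delta(|\xi|+|\xi|^3)e^{\xi^2/4})$ to the integral. Dividing by the value at $\xi=0$
completes the proof.
\end{proof}

If $X$ is admissible and $\delta\le c_1/2$, then for $1\le y\le1/\delta$ it follows that
\begin{equation}\label{tail}
 \Q(|X-\overline X|>y)\le\frac y2\int_{-2/y}^{2/y}\bigl(1-\E_\Q e^{\ii\xi(X-\overline X)}\bigr)\dd\xi
 =O(y^{-2}).
\end{equation}

\section{Proofs of the main results}\label{sec_proofs}

We first transfer our estimates from $\Q$ to $G$. We use a bound of
Janson~\cite[Lemma 5.2]{Jsus}: in the configuration multigraph on any degree sequence
$(d_i')_{i\le n'}$ with $\sum d_i'(2-d_i')>0$,
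\begin{equation}\label{sus}
 \E\sum_{\text{components }\cC}|\cC|^2\le n'+\frac{(\sum d_i')^2}{\sum d_i'(2-d_i')}.
\end{equation}
If $\cC_1$ is a tree, we give its signature a dummy value.

\begin{lemma}\label{TV}
The law of the signature of $\cC_1$ is within $O(\La^{-1/2})$ of $\Q$ in total variation.
\end{lemma}

\begin{proof}
Consider five statistics: $\sqrt\La\,r/\bar r$, $\sqrt\La\,k/\bar k$, and those with all $A_j=0$ and
with weights
\[
 w_i=\frac{\sqrt\La}{mpz^2},\qquad w_i=\frac{d_i\sqrt\La}{mpz^2},\qquad
 w_i=\frac{p^2d_i(d_i-2)}{\sqrt\La}.
\]
Each is admissible with $\delta=O(\La^{-1/2})$. For the first two, this follows from \eqref{means}.
For the next two, use $\sum d^2q\le4mz^2$, $\La\le2mp^2z^2$, and
$\sum d^3q=O(mz^2+\La/p^3)=O(mz^2/p)$. For the last, use \eqref{ell2}.

Call a balanced $\vb$ \emph{good} if $|X(\vb)-\overline X|\le\sqrt\La/2$ for all five statistics.
By \eqref{tail}, the vectors that are not good have $\Q$-measure $O(1/\La)$, and
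\begin{equation}\label{amp}
 \sum_{\vb\text{ good}}\Q(\vb)\bigl(|r/\bar r-1|+|k/\bar k-1|\bigr)=O(\La^{-1/2}).
\end{equation}

Since $\sum(1-q)\ge\sum dpz^{d-1}=2mpz$, a good $\vb$ satisfies
\[
 r\ge1,\quad k\ge\La/4,\quad \sum_{b\ge1}1\ge mpz,\quad \omega\le3mz^2,\quad
 \sum_{b=0}d(2-d)\ge h/2.
\]
By \eqref{sus} and Markov's inequality, given $\cE_\vb$, the probability that another component has
at least $mpz$ vertices is at most
\[
 \frac{3mz^2+18m^2z^4/h}{(mpz)^2}=O(1/\La).
\]
Now compare Lemma~\ref{count} with \eqref{Mdef}, using \eqref{dirichlet} and $0\le\chi\le1$. For good
$\vb$, the probability that $\cC_1$ has signature $\vb$ is at least
\[
 \bigl(1-O(1/\La)\bigr)\frac r{\bar r}\sqrt{\frac k{\bar k}}\;\M(\vb)
 \ge\Bigl(1-O(\La^{-1/2})-|r/\bar r-1|-|k/\bar k-1|\Bigr)\Q(\vb).
\]
For two probability measures, such a one-sided bound controls the total variation distance, and
\eqref{amp} gives the result.
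\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
The estimate for $\sigma^2$ is Lemma~\ref{var}. Scale so that $\sigma=1$, and let $X$ and
$\tilde\vw$ be given by Lemma~\ref{rep}. Put $\delta_0=\La^{-1/2}+\cL(\tilde\vw)$; we may assume that
$\delta_0$ is small. By Lemma~\ref{TV}, it suffices to show that under $\Q$ the Kolmogorov distance
from $X-\overline X$ to the standard normal law is $O(\delta_0)$.

We first remove the large weights. Let $S=\{i:|\tilde w_i|>1\}$. Then
\begin{equation}\label{large}
 \sum_S\tilde w^2q(1-q)\le\delta_0\qquad\text{and}\qquad \sum_S|\tilde w|xq=O(\delta_0\sqrt\La).
\end{equation}
In the second sum, the terms with $x\le2$ contribute $O(\delta_0)$. By H\"older's inequality and
\eqref{ell2}, those with $x>2$ contribute at most
\[
 \Bigl(\sum\tilde w^2q\Bigr)^{1/2}\Bigl(\sum q\Bigr)^{1/4}\Bigl(\sum x^4q\Bigr)^{1/4}
 =O(\delta_0^{3/4}\La^{1/4}),
\]
where the sums are over those terms. This is $O(\delta_0\sqrt\La)$, as $\delta_0\ge1/\La$.

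Let $X'$ be $X$ with the weights in $S$ replaced by $0$. By \eqref{fbounds},
$\nabla\pi_d(0)=O(xq)$. So \eqref{Pdef} and \eqref{large} show that the coefficients of $\cP$, in
the variables $\sqrt\La s_j$ and $\xi$, change by $O(\delta_0)$. Hence $X'$ is admissible, with
$\delta\le\delta_0$ and $\sigma_{X'}^2=1+O(\delta_0)$.

Let $Y$ count the $i\in S$ for which $\ind{b_i\ge1}$ differs from the more likely value of
$\ind{B_i\ge1}$, where $B_i$ is binomial as in Section~\ref{sec_count}. Up to an additive constant,
$Y$ is a statistic with weights $\pm1$ on $S$. By \eqref{large} it is admissible, with
$\delta\le\delta_0$, $\overline Y\le2\delta_0$ and $\sigma_Y^2=O(\delta_0)$. Lemma~\ref{char} gives
$\E_\Q e^{\ii\xi Y}=1+O(\delta_0)$ for $|\xi|\le\pi$, and averaging over $\xi$ gives
$\Q(Y\ne0)=O(\delta_0)$. When $Y=0$, the variables $X-\overline X$ and $X'-\overline{X'}$ differ by
at most $2\delta_0$. So it suffices to treat $X'$.

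Let $X''$ equal $X'-\overline{X'}$ if this is at most $1/\delta_0$ in modulus, and $0$ otherwise. By
\eqref{tail}, the two differ with probability $O(\delta_0^2)$, and $\E_\Q|X''|=O(1)$. Thus
\[
 D(\xi)=\bigl|\E_\Q e^{\ii\xi X''}-e^{-\sigma_{X'}^2\xi^2/2}\bigr|
\]
is $O(|\xi|)$. By Lemma~\ref{char}, for $|\xi|\le c_1/\delta_0$ it is also
$O(\delta_0(|\xi|+|\xi|^3)e^{-\xi^2/8}+\delta_0^2)$. Esseen's smoothing
inequality~\cite[Ch.~V]{Petrov} bounds the Kolmogorov distance from $X''$ to $N(0,\sigma_{X'}^2)$ by
\[
 C\int_0^{c_1/\delta_0}\frac{D(\xi)}{\xi}\dd\xi+C\delta_0.
\]
Using the first bound on $D$ for $\xi\le\delta_0$ and the second elsewhere, this is $O(\delta_0)$.
Since $\sigma_{X'}^2=1+O(\delta_0)$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
For $W=\theta_1L_1+\theta_2(N_1-1)$, \eqref{basic} gives $\vw^\circ=\theta_1\ve/\eps_*$ and
$\nu=\theta_2/2-\theta_1/\eps_*$. For the nullity, $\vw^\circ=0$, so Theorem~\ref{th1} gives
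$\sigma^2\asymp\La$ and the upper bound on $\dK(\vw)$. The distribution function of $N_1-1$ is
constant between consecutive integers, while that of $N(\rho^*n,\sigma^2)$ increases by at least
$c\min\{1,1/\sigma\}$ over some such interval. This gives both lower bounds.

In general $\sigma^2\ge cV(\vw^\circ)$, so
\[
 \cL(\vw^\circ/\sigma)\le C\cL\bigl(\ve/\sqrt{V(\ve)}\bigr)\le C\beta(\ve)/V(\ve)^{3/2}.
\]
The vertices with $d\ne2$ contribute $O(\La/p^3)$ to $\beta(\ve)$, by \eqref{ell2}, and those with
$d=2$ contribute at most $mz^2\eps_*=h/2$. Hence $\beta(\ve)=O(\La/p^3)=O(h^{3/2}\La^{-1/2})$, as
required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We have $2m\eps=\sum d(d-2)$. This implies that $m\asymp n$, and then that $n_1\asymp n$; in
particular \eqref{assump} holds for large $n$. By \eqref{basic},
\begin{equation}\label{epsp}
 2m\eps=\frac{n_1p}{z}+\sum_{d\ge3}d\Bigl(d-2-\frac{1-z^{d-2}}{p}\Bigr),
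\end{equation}
and each term of the sum lies between $0$ and $d^2\min\{1,x\}$. Thus $p=O(\eps)$, so $z\to1$. By
\eqref{leaves}, \eqref{ell} and H\"older's inequality,
\[
 m\eps\le\sum_{d\ge3}d^2\min\{1,x\}\le C\Bigl(\sum d^3\Bigr)^{2/3}\La^{1/3},
\]
which is (i).

For (ii), \eqref{ell} gives $\La=O(p^3\sum d^3)=O(p^3n)$. Together with (i) and $p=O(\eps)$, this gives
$p\asymp\eps$ and $\La\asymp\eps^3n$. Hence $h\asymp\eps n$ and $\eps_*\to0$. The leaves alone now give
$V(\ve)\ge cn_1p\ge ch$, and Theorem~\ref{th2} applies.

For (iii), let $K$ be a large constant. A vertex with $d\ge3$ and $x\le K$ contributes at least
$c\ell_d$ to $p^2V(\ve)$. If some vertex has $x>K$, then $\sum_{x>K}\ell_d=O(np^\gamma)$, while at least
$cnp^\gamma$ vertices have $2<x\le K$. In either case \eqref{ell} gives $p^2V(\ve)\ge c\La$, that is,
$V(\ve)\ge ch$.
\end{proof}

\end{document}
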